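\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{question*}{Question}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Kernel Vectors of Jacobi-Trudi Matrices over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anzis, Chen, Gao, Kim, Li, and Patrias showed that a random homomorphism from
the ring of symmetric functions to $\F_q$ kills a Schur function $s_\lambda$
with probability at least $1/q$ and asymptotically $1/q$, and they classified
the shapes for which the probability equals $1/q$. We give a short proof of
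these results. It rests on one explicit vector that lies in the kernel of the
Jacobi-Trudi matrix with probability exactly $1/q$. The proof also corrects the
classification. For odd $q$ the extremal shapes are the hooks, rectangles, and
staircases, but for even $q$ there is exactly one more, namely $(5,2,1,1,1)$.
\end{abstract}

\maketitle

\section{Introduction}

The ring $\Lambda$ of symmetric functions over $\Z$ is freely generated by the
complete homogeneous symmetric functions $h_1,h_2,\ldots$. Choosing their
images independently and uniformly in a finite field $\F_q$ therefore produces
a random homomorphism $\Lambda\to\F_q$. Write $P(s_\lambda\mapsto0)$ for the
probability that it kills the Schur function $s_\lambda$, where $\lambda$ is a
nonempty partition. This paper concerns the following question, which was
studied by Anzis, Chen, Gao, Kim, Li, and Patrias \cite{ACGKLP}.

\begin{question*}
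How small can $P(s_\lambda\mapsto0)$ be, and which shapes attain the minimum?
\end{question*}

Their answer is that the minimum is $1/q$, and that it is attained precisely by
hooks, rectangles, and staircases. The proof assigns the variables one at a
time, performs Gaussian elimination after each assignment, and follows the
resulting matrices through several inductions.

Two of the three families have been treated elsewhere. Rectangles lead to
Hankel matrices, which were counted by rank by Daykin \cite{Daykin}, Elkies
\cite{Elkies}, and Garc\'ia-Armas, Ghorpade, and Ram \cite{GGR}. Dwivedi and
Grinberg \cite{DG} refined that count and reproved the rectangle case from it.
Dwivedi, Blasiak, and Grinberg \cite{DBG} generalized the staircase case by an
induction on what they call multislant matrices. We know of no second proof of
the lower bound or of the classification.

Our proof needs no elimination procedure and no induction on matrices. Delete
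the row of the Jacobi-Trudi matrix $J$ that contains the largest variable, and
let $v$ be the first linear relation among the columns that remain. The deleted
row pairs with $v$ to give a uniformly random value, so $Jv=0$ with probability
exactly $1/q$. This proves the lower bound. It also removes the probability
from the equality case: equality holds if and only if $Jv=0$ whenever $J$ is
singular.

Several ingredients come from earlier work. For Hankel matrices, $v$ is
essentially the minimal linear recursion used by Massey \cite{Massey} and Elkies
\cite{Elkies}, and kernel vectors of such matrices are counted in
\cite{Elkies,DG}. The cross-multiplication in Section~\ref{sec:rect} is the
classical argument for the uniqueness of Pad\'e approximants. From
\cite{ACGKLP} we take the notion of a label, the separation of even and odd
indices for staircases, and the plan of first forcing arithmetic progressions
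and then testing special assignments. We use none of the results of these
papers.

Section~\ref{sec:review} recalls the classical identities that we need, and
Section~\ref{sec:hooks} treats hooks. We construct the vector $v$ in
Section~\ref{sec:kernel}, and in Section~\ref{sec:general} we deduce the
following bounds. The upper bound makes the error term of
\cite[Theorem 5.5]{ACGKLP} independent of $\lambda$.

\begin{thm*}[Corollary~\ref{cor:lower} and Theorem~\ref{thm:upper}]
Every nonempty shape $\lambda$ satisfies
\[
\frac1q\le P(s_\lambda\mapsto0)<\frac1{q-1}.
\]
In particular, $P(s_\lambda\mapsto0)=1/q+O(1/q^2)$.
\end{thm*}

Section~\ref{sec:rect} verifies the equality criterion for rectangles and
staircases, and Section~\ref{sec:class} completes the classification.

\begin{thm*}[Theorem~\ref{thm:main}]
Fix $q$. Then $P(s_\lambda\mapsto0)=1/q$ if and only if $\lambda$ is a hook, a
rectangle, or a staircase, or $q$ is even and $\lambda=(5,2,1,1,1)$.
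\end{thm*}

The last shape is missing from \cite[Theorem 7.8]{ACGKLP}. Thus that theorem
holds as stated for each odd $q$, and also if its hypothesis is read as holding
for all $q$, but it fails for each even $q$; see Example~\ref{ex:exception}.
Our references to \cite{ACGKLP} are to the arXiv version.

\section{Symmetric functions and partitions}\label{sec:review}

We follow the notation of \cite[Chapter I]{Macdonald}. All partitions are
nonempty, and $\lambda'$ is the transpose of $\lambda$. Hooks, rectangles, and
staircases are the shapes $(a+1,1^b)$, $(a^n)$, and $(n,n-1,\ldots,1)$,
respectively.

An \emph{assignment} is a choice of values in $\F_q$ for $h_1,h_2,\ldots$. Only
finitely many of these values matter in any computation. We record an
assignment as a power series $H$ and define $g_i$ by
\[
H=\sum_{i\ge0}h_it^i,\qquad \frac1H=\sum_{i\ge0}g_it^i .
\]
Here $h_0=g_0=1$, and $h_i=g_i=0$ for $i<0$. Thus $g_i=(-1)^ie_i$, where $e_i$
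is the elementary symmetric function, and $g_i$ is a polynomial in
$h_1,\ldots,h_i$.

We use two determinantal formulas. For the first, let $\lambda$ have $n$ parts
and put $\beta_i=\lambda_{n+1-i}+i-1$, so that $1\le\beta_1<\cdots<\beta_n$.
The Jacobi-Trudi matrix, with the order of its rows reversed, is
\[
J_\lambda=(h_{\beta_i-n+j})_{i,j=1}^n .
\]
For the second, let $d$ be the number of boxes on the main diagonal of
$\lambda$. List the numbers $\lambda_i-i$ for $1\le i\le d$ in
\emph{increasing} order as $a_1<\cdots<a_d$, and list the numbers
$\lambda'_i-i$ likewise as $b_1<\cdots<b_d$. These nonnegative integers, the
Frobenius coordinates, determine $\lambda$. Define
\begin{equation}\label{eq:m}
m(a,b)=\sum_{l=0}^{b}g_l\,h_{a+b+1-l},\qquad
G_\lambda=\bigl(m(a_i,b_j)\bigr)_{i,j=1}^d .
\end{equation}

\begin{thm}[Jacobi-Trudi and Giambelli; see
{\cite[I.(3.4) and I.3, Example 9]{Macdonald}}]\label{thm:classical}
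We have $s_{(a+1,1^b)}=(-1)^b\,m(a,b)$ for $a,b\ge0$, and
$s_\lambda=\pm\det J_\lambda=\pm\det G_\lambda$ for every $\lambda$.
\end{thm}

The involution $\omega$ is a graded automorphism of $\Lambda$ with
$\omega(s_\lambda)=s_{\lambda'}$ \cite[I.(3.8)]{Macdonald}. Composition with
$\omega$ permutes the assignments of $h_1,\ldots,h_{|\lambda|}$, so
\begin{equation}\label{eq:transpose}
P(s_\lambda\mapsto0)=P(s_{\lambda'}\mapsto0).
\end{equation}

\section{Hooks}\label{sec:hooks}

A polynomial $f\in\F_q[h_1,h_2,\ldots]$ has \emph{label} $k\ge1$ if $f-h_k$
involves only $h_1,\ldots,h_{k-1}$. By \eqref{eq:m}, the polynomial $m(a,b)$
has label $a+b+1$.

\begin{lem}\label{lem:labels}
Let $f_1,\ldots,f_r$ have distinct labels $k_1,\ldots,k_r$, and fix the values
of all variables other than $h_{k_1},\ldots,h_{k_r}$. Then
$(f_1,\ldots,f_r)$ takes each value in $\F_q^r$ for exactly one choice of
$h_{k_1},\ldots,h_{k_r}$.
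\end{lem}

\begin{proof}
Solve for these variables in increasing order of their indices.
\end{proof}

\begin{prop}\label{prop:hook}
If $\lambda$ is a hook, then $P(s_\lambda\mapsto0)=1/q$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:labels} to the single polynomial $m(a,b)=\pm s_\lambda$.
\end{proof}

\section{Labelled matrices and their test vectors}\label{sec:kernel}

\begin{defn}
An $n\times n$ matrix $M$ over $\F_q[h_1,h_2,\ldots]$ is \emph{labelled} if
there are integers $k_1<\cdots<k_n$ such that, for each $j$, the last entry of
column $j$ has label $k_j$ and the other entries of that column involve only
variables $h_i$ with $i<k_j$.
\end{defn}

The matrix $J_\lambda$ is labelled, with $k_j=\lambda_1+j-1$. So are
$G_\lambda$ and all of its square submatrices.

\begin{defn}
Let $M$ be labelled, and fix an assignment. Delete the last row of $M$ to
obtain $M^-$, whose $n$ columns lie in $\F_q^{n-1}$. The \emph{pivot} of $M$ is
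the least $j$ such that the first $j$ columns of $M^-$ are linearly dependent.
The \emph{test vector} is the unique vector
\[
v=(v_1,\ldots,v_{j-1},1,0,\ldots,0)^T\qquad\text{with}\qquad M^-v=0 .
\]
\end{defn}

Note that the pivot is $1$ exactly when the first column of $M$ vanishes above
its last entry. This includes the case $n=1$.

\begin{ex}
We have $J_{(3,2)}=\left[\begin{smallmatrix}h_1&h_2\\h_3&h_4\end{smallmatrix}\right]$.
If $h_1\ne0$, then $v=(-h_2/h_1,1)^T$, and $J_{(3,2)}v=0$ for one value of
$h_4$. If $h_1=0$, then $v=(1,0)^T$, and $J_{(3,2)}v=0$ for one value of $h_3$.
At $H=1+t^3$ the matrix is singular although $J_{(3,2)}v\ne0$.
\end{ex}

The next lemma is the key to everything that follows.

\begin{lem}\label{lem:key}
Suppose that a labelled matrix $M$ has pivot $j$ and test vector $v$ under some
assignment. If $h_{k_j}$ varies and all other variables stay fixed, then $j$
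and $v$ do not change, and exactly one value of $h_{k_j}$ gives $Mv=0$.
\end{lem}

\begin{proof}
The first $j$ columns of $M^-$ determine $j$ and $v$, and they do not involve
$h_{k_j}$. Only the last coordinate of $Mv$ can be nonzero. It equals
$M_{nj}+\sum_{i<j}v_iM_{ni}$, which is $h_{k_j}$ plus a quantity that does not
depend on $h_{k_j}$.
\end{proof}

\section{General Results}\label{sec:general}

\subsection{Lower bound and equality criterion}

\begin{thm}\label{thm:criterion}
A labelled matrix $M$ is singular with probability at least $1/q$. Equality
holds if and only if every assignment that makes $M$ singular satisfies $Mv=0$,
where $v$ is the test vector.
\end{thm}

\begin{proof}
Call two assignments of $h_1,\ldots,h_{k_n}$ equivalent if they have the same
pivot $j$ and agree except possibly at $h_{k_j}$. By Lemma~\ref{lem:key}, each
class has $q$ members, and exactly one of them satisfies $Mv=0$. So the event
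$Mv=0$ has probability $1/q$. Since $v\ne0$, it is contained in the event
$\det M=0$.
\end{proof}

Taking $M=J_\lambda$ gives the lower bound.

\begin{cor}\label{cor:lower}
Every $\lambda$ satisfies $P(s_\lambda\mapsto0)\ge1/q$.
\end{cor}

\subsection{Asymptotic bound}

\begin{thm}\label{thm:upper}
If $\lambda$ has $d$ boxes on its main diagonal, then
\[
P(s_\lambda\mapsto0)\le\frac1q+\frac1{q^2}+\cdots+\frac1{q^d}
<\frac1{q-1}\le\frac1q+\frac2{q^2}.
\]
\end{thm}

\begin{proof}
Fix $w\in\F_q^d$ whose last nonzero coordinate is $w_j=1$. The coordinates of
$G_\lambda w$ have the distinct labels $a_i+b_j+1$, so $G_\lambda w=0$ with
probability $q^{-d}$ by Lemma~\ref{lem:labels}. There are $1+q+\cdots+q^{d-1}$
such vectors $w$, and if $G_\lambda$ is singular then it kills one of them.
\end{proof}

\section{Rectangles and Staircases}\label{sec:rect}

We check the criterion of Theorem~\ref{thm:criterion} for $J_\lambda$. Identify
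a vector $f\in\F_q^n$ with the polynomial $\sum_jf_jt^{n-j}$, which has degree
less than $n$. The $i^{\text{th}}$ coordinate of $J_\lambda f$ is then the
coefficient of $t^{\beta_i}$ in $fH$. Write $\ord$ for the lowest exponent that
occurs in a power series, with $\ord0=\infty$.

Throughout this section, fix an assignment and a vector $w\ne0$ with
$J_\lambda w=0$, and let $v$ be the test vector. We must show that
$J_\lambda v=0$. Since $J_\lambda^-w=0$, the last nonzero coordinate of $w$
cannot come before the pivot. In other words,
\begin{equation}\label{eq:ord}
\ord w\le\ord v .
\end{equation}

\subsection{Rectangles}

\begin{prop}\label{prop:rect}
If $\lambda=(a^n)$, then $P(s_\lambda\mapsto0)=1/q$.
\end{prop}

\begin{proof}
Here $\beta=(a,a+1,\ldots,a+n-1)$. For $f\in\{v,w\}$, write $fH=F_f+R_f$ with
$\deg F_f<a\le\ord R_f$. The equations $J_\lambda^-v=0$ and $J_\lambda w=0$ say
that $\ord R_v\ge a+n-1$ and $\ord R_w\ge a+n$. In the identity
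\[
wR_v-vR_w=vF_w-wF_v,
\]
the left side has order at least $a+n-1$, while the right side is a polynomial
of degree at most $a+n-2$. So both sides vanish. By \eqref{eq:ord} we get
$\ord R_v\ge\ord R_w\ge a+n$, which means that $J_\lambda v=0$.
\end{proof}

\subsection{Staircases}

\begin{prop}\label{prop:stair}
If $\lambda=(n,n-1,\ldots,1)$, then $P(s_\lambda\mapsto0)=1/q$.
\end{prop}

\begin{proof}
Here $\beta=(1,3,\ldots,2n-1)$. Let $f_{\mathrm e}$ and $f_{\mathrm o}$ be the
sums of the terms of $f$ of even and of odd degree, and put
$R_f=(fH)_{\mathrm o}=f_{\mathrm e}H_{\mathrm o}+f_{\mathrm o}H_{\mathrm e}$.
Now $\ord R_v\ge2n-1$ and $\ord R_w\ge2n+1$. In the identity
\[
w_{\mathrm e}R_v-v_{\mathrm e}R_w
=(w_{\mathrm e}v_{\mathrm o}-v_{\mathrm e}w_{\mathrm o})H_{\mathrm e},
\]
the left side has order at least $2n-1$. The right side is an invertible series
times a polynomial of degree at most $2n-2$. So both sides vanish.

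The lowest term of $w$ is also the lowest term of $wH$. Its degree is less than
$\ord R_w$ and is therefore even. Hence
$\ord w_{\mathrm e}=\ord w\le\ord v\le\ord v_{\mathrm e}$ by \eqref{eq:ord}. It
follows that $\ord R_v\ge\ord R_w\ge2n+1$, which means that $J_\lambda v=0$.
\end{proof}

\section{Classification of $1/q$}\label{sec:class}

We begin with the one remaining shape that can attain the lower bound.

\begin{ex}\label{ex:exception}
The shape $\lambda=(5,2,1,1,1)$ has $(a_1,a_2)=(b_1,b_2)=(0,4)$, so
\[
\det G_\lambda=h_1\,m(4,4)-h_5\,m(0,4).
\]
If $h_1\ne0$, this vanishes for exactly one value of $h_9$. If $h_1=0$, then
$g_1=0$, $g_2=-h_2$, and $g_3=-h_3$, and so
\[
\det G_\lambda=-h_5\,(h_5-2h_2h_3).
\]
For even $q$ this vanishes for exactly one value of $h_5$. Hence
$P(s_\lambda\mapsto0)=1/q$ whenever $q$ is even.
\end{ex}

\begin{rem}
In the proof of \cite[Theorem 7.8]{ACGKLP}, this shape falls under Subcase~3
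with $k=4$ and $p=r=0$, in the notation used there. The assignment proposed for
that subcase would require $h_2$ to be both $0$ and $1$.
\end{rem}

\begin{thm}\label{thm:main}
Fix $q$. Then $P(s_\lambda\mapsto0)=1/q$ if and only if $\lambda$ is a hook, a
rectangle, or a staircase, or $q$ is even and $\lambda=(5,2,1,1,1)$.
\end{thm}

The listed shapes attain $1/q$ by Propositions~\ref{prop:hook}, \ref{prop:rect},
and~\ref{prop:stair} and Example~\ref{ex:exception}. For the converse, assume
from now on that $P(s_\lambda\mapsto0)=1/q$ and that $\lambda$ is not a hook,
so that $d\ge2$. We compare the first two columns of $G=G_\lambda$.

Put $k=a_d+b_1+1$, and let $\Omega$ be the set of assignments with
\[
m(a_1,b_1)=\cdots=m(a_{d-1},b_1)=0,\qquad m(a_d,b_1)\ne0 .
\]
Membership in $\Omega$ depends only on $h_1,\ldots,h_k$.

\begin{lem}\label{lem:omega}
We have $a_{d-1}+b_2+1=k$, and every assignment in $\Omega$ satisfies
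\[
m(a_1,b_2)=\cdots=m(a_{d-2},b_2)=0,\qquad m(a_{d-1},b_2)\ne0 .
\]
\end{lem}

\begin{proof}
On $\Omega$ the test vector of $G$ is $v=(1,0,\ldots,0)^T$, and $Gv\ne0$. So $G$
is nonsingular on $\Omega$, by Theorem~\ref{thm:criterion}. The same is then
true of the matrix $G'$ obtained from $G$ by deleting its first column and last
row.

The assignment $H=1+t^k$ lies in $\Omega$ and kills every entry of $G$ whose
label is less than $k$. It cannot kill the whole first column of $G'$, so
$a_{d-1}+b_2+1\ge k$.

Now take any assignment in $\Omega$. Let the pivot of $G'$ be the column that
belongs to $b_j$, where $j\ge2$, and put $\ell=a_{d-1}+b_j+1\ge k$. By
Lemma~\ref{lem:key}, we can make $G'$ singular by changing only $h_\ell$. If
$\ell>k$, this change would keep us in $\Omega$, which is impossible. Hence
$\ell=k$, which forces $j=2$ and $a_{d-1}+b_2+1=k$. Because the pivot of $G'$
is its first column, that column vanishes above its last entry. The last entry
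is nonzero because $G'$ is nonsingular.
\end{proof}

\begin{lem}\label{lem:progression}
The sequences $(a_i)$ and $(b_i)$ are arithmetic progressions with the same
common difference $c$.
\end{lem}

\begin{proof}
Each of the numbers $a_1+b_2<\cdots<a_{d-1}+b_2$ occurs among
$a_1+b_1<\cdots<a_d+b_1$. For the largest one this is part of
Lemma~\ref{lem:omega}. If it failed for $a_i+b_2$ with $i\le d-2$, then
Lemma~\ref{lem:labels} would give an assignment in $\Omega$ with
$m(a_i,b_2)=1$, contrary to Lemma~\ref{lem:omega}. All $d-1$ numbers exceed
$a_1+b_1$, so $a_i+b_2=a_{i+1}+b_1$ for every $i<d$. Thus $(a_i)$ has common
difference $b_2-b_1$. By \eqref{eq:transpose} the same argument applies to
$\lambda'$, and shows that $(b_i)$ has common difference $a_2-a_1$.
\end{proof}

For $1\le i<d$, the entries $m(a_i,b_2)$ and $m(a_{i+1},b_1)$ therefore have
the same label. By \eqref{eq:m}, their difference is
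\begin{equation}\label{eq:D}
D_i=m(a_i,b_2)-m(a_{i+1},b_1)=\sum_{l=b_1+1}^{b_1+c}g_l\,h_{a_i+b_1+c+1-l}.
\end{equation}

\begin{lem}\label{lem:D}
Let $1\le i<d$. Every assignment with $m(a_1,b_1)=\cdots=m(a_i,b_1)=0$
satisfies $D_i=0$.
\end{lem}

\begin{proof}
The variables of index at least $a_{i+1}+b_1+1$ affect neither the hypothesis
nor $D_i$, so we may change them freely. If $i\le d-2$, use
Lemma~\ref{lem:labels} to move into $\Omega$. There
$m(a_i,b_2)=m(a_{i+1},b_1)=0$ by Lemma~\ref{lem:omega}. If $i=d-1$, choose
$h_k$ so that $m(a_{d-1},b_2)=0$. By Lemma~\ref{lem:omega} the assignment is
now outside $\Omega$, so $m(a_d,b_1)=0$ as well.
\end{proof}

It remains to test Lemma~\ref{lem:D} on a few sparse series $H$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $a=a_1$ and $b=b_1$. The list in the theorem is closed under transposition,
so by \eqref{eq:transpose} we may assume that $a\ge b$. The shape $\lambda$ is
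a rectangle if $(b,c)=(0,1)$, and it is a staircase if $(a,b,c)$ is $(0,0,2)$
or $(1,1,2)$. Assume that none of these holds. By Lemma~\ref{lem:D},
\begin{equation}\label{eq:test}
\text{no assignment has $m(a,b)=0$ and $D_1\ne0$.}
\end{equation}

\textbf{Case 1:} $a\ge1$. One row of the following table applies. It defines
$p$ and $r$, and we put $u=a+b+c+1-r$.
\[
\begin{array}{l|c|c|c|c}
 & p & r & u & u-c\\ \hline
c\ne b+1 & 1 & a+c & b+1 & b+1-c\\
c=b+1,\ b\ge2 & b & a+2 & 2b & b-1\\
c=2,\ b=1,\ a\ge2 & 3 & a+1 & 3 & 1
\end{array}
\]
Take $H=1+t^r$ if $u=r$, and $H=1+t^p+t^r$ otherwise. In every row we have
$a<r\le a+c$, and $p\le a$ unless $u=r$. So $h_r=1$ is the only nonzero
coefficient of $H$ of index greater than $a$, and \eqref{eq:m} and \eqref{eq:D}
become
\[
m(a,b)=g_{u-c},\qquad D_1=g_u .
\]
If $u=r$, then $g_u=-1$. Otherwise, since $p<r$ and $u<p+r$, the term $t^r$
contributes nothing to $g_u$. As $p$ divides $u$, we get $g_u=(-1)^{u/p}$. In
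either case $D_1\ne0$.

In the last two rows $0<u-c<\min(p,r)$, so $m(a,b)=0$. In the first row
$m(a,b)=0$ if $c>b+1$, because then $u-c<0$. If instead $c\le b$, then $D_1$
involves only variables of index at most $a+c<a+b+1$, so we can change
$h_{a+b+1}$ to make $m(a,b)=0$ without changing $D_1$. Each possibility
contradicts \eqref{eq:test}.

\textbf{Case 2:} $a=b=0$, and hence $c\ge3$. Here $m(a,b)=h_1$, and the
coefficient of $t^{c+1}$ in $H\cdot(1/H)=1$ gives
\[
D_1=\sum_{l=1}^cg_l\,h_{c+1-l}=-g_{c+1}-h_{c+1}.
\]
If $c$ is odd, take $H=1+t^2$, which has $g_{c+1}=\pm1$. If $c$ is even and
$c\ge6$, take $H=(1+t^2)(1+t^{c-3})$. The only solution of $c+1=2x+(c-3)y$ in
nonnegative integers is $(x,y)=(2,1)$, so $g_{c+1}=-1$. Both series have
$h_1=h_{c+1}=0$ and thus contradict \eqref{eq:test}.

Therefore $c=4$. When $h_1=0$ we have $D_1=-2h_2h_3$, so \eqref{eq:test} forces
$q$ to be even. If $d\ge3$, take $H=1+t^2+t^7$. Then $m(a_1,b_1)=h_1=0$ and
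$m(a_2,b_1)=h_5=0$, whereas
\[
D_2=g_1h_8+g_2h_7+g_3h_6+g_4h_5=-1,
\]
contrary to Lemma~\ref{lem:D}. Hence $d=2$ and $(a_1,a_2)=(b_1,b_2)=(0,4)$,
that is, $\lambda=(5,2,1,1,1)$.
\end{proof}

\end{document}
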